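\documentclass[11pt,a4paper]{amsart}
\usepackage[scale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{MainTheorem}{Main Theorem}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}^3}
\newcommand{\PP}{\mathbb{P}^3}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calr}{\mathcal{R}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}
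\DeclareMathOperator{\Sing}{Sing}

\title[Betti numbers of non-smoothable modules]{Betti numbers of non-smoothable modules and components of the variety of commuting triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Betti numbers of the non-smoothable modules of finite length over $\C[x_1,x_2,x_3]$, with any number of generators. A non-smoothable module supported at one point and having Betti numbers $(p-1,\,p+q,\,q+r,\,r-1)$ exists if and only if $1/p+1/q+1/r\le1$. Accordingly, the open set of commuting triples of $n\times n$ matrices defined by bounds on $p,q,r$ is either irreducible for every $n$, or its dimension exceeds that of the principal component by an amount growing at least linearly in $n$. As an application, we obtain large components of the moduli spaces of rank 2 sheaves on projective 3-space whose general sheaf needs at most six generators at every point.
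\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A triple of commuting $n\times n$ matrices makes $\C^n$ into a module over $S=\C[x_1,x_2,x_3]$. The variety $\calc_n$ of such triples is therefore the local model for Hilbert and Quot schemes of points on smooth threefolds. A module is \emph{smoothable} if it is a limit of structure sheaves of $n$ distinct points. The smoothable modules fill the \emph{principal component} of $\calc_n$, of dimension $n^2+2n$.

In two variables every module is smoothable \cite{MT}. In three variables this fails, as Iarrobino showed for cyclic modules \cite{I1,I2} and Guralnick for modules of smaller length \cite{G}. The variety $\calc_n$ is irreducible for $n\le10$ \cite{S1} and reducible for $n\ge29$ \cite{HO}. The non-smoothable modules are detected by counting parameters, and they remain poorly understood; see the survey \cite{J2} and the recent work \cite{S2}.

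The classical sufficient conditions for smoothability that hold in all lengths concern cyclic modules $S/I$, and they are conditions on Betti numbers. The Gorenstein ones are smoothable by the structure theorem of Buchsbaum and Eisenbud \cite{BE,K}, and almost complete intersections are linked to these. Weyman attached a graph with three arms to the Betti numbers of any resolution of length three \cite{W}. Guerrieri, Ni and Weyman proved that $I$ lies in the linkage class of a complete intersection whenever this graph is a Dynkin diagram \cite{GNW}. For the other graphs, Christensen, Veliche and Weyman had found ideals outside that class \cite{CVW}. This does not decide smoothability: the ideal $(x_1,x_2,x_3)^2$ is outside the class, and its quotient is smoothable.

We solve here the problem of deciding which Betti numbers force smoothability, for modules with an arbitrary number of generators. Let $R$ be the local ring of $\A$ at the origin. The minimal free resolution of a nonzero $R$-module $M$ of finite length can be written as
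\begin{equation}\label{resolution}
0\to R^{r-1}\to R^{q+r}\to R^{p+q}\to R^{p-1}\to M\to0
\end{equation}
with $p,r\ge2$ and $q\ge1$. We call $(p,q,r)$ the \emph{type} of $M$; Weyman's graph is $T_{p,q,r}$. Triples will always satisfy these three inequalities, and are compared entry by entry. We say that $(p,q,r)$ is
\begin{itemize}
\item \emph{Dynkin} if $1/p+1/q+1/r>1$;
\item \emph{Euclidean} if $1/p+1/q+1/r=1$, that is, if it is a permutation of $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.
\end{itemize}
The Euclidean triples are the minimal ones among those that are not Dynkin.

\begin{MainTheorem}\label{main1}
There exists a non-smoothable module of type $(p,q,r)$ if and only if
$$\frac1p+\frac1q+\frac1r\le1.$$
\end{MainTheorem}

For instance, every module with Betti numbers $(2,5,5,2)$, $(2,5,6,3)$ or $(2,5,7,4)$ is smoothable, whatever its length. There are non-smoothable modules with Betti numbers $(2,6,6,2)$, $(3,6,6,3)$ and $(2,5,8,5)$.

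Our second result describes the effect on the moduli space. Let $\calc_n(p,q,r)\subset\calc_n$ be the open set of triples whose module has type at most $(p,q,r)$ at each point of its support.

\begin{MainTheorem}\label{main2}
There is an absolute constant $\eta>0$ for which the following hold.
\begin{itemize}
\item[(i)] If $(p,q,r)$ is Dynkin, then $\calc_n(p,q,r)$ is irreducible of dimension $n^2+2n$ for all $n$.
\item[(ii)] Otherwise $\calc_n(p,q,r)$ is reducible, of dimension at least $n^2+(2+\eta)n$, for all large $n$.
\end{itemize}
\end{MainTheorem}

We apply these results to the moduli spaces of rank 2 sheaves on $\PP$. Theorem \ref{sheaves} gives a numerical test for a sheaf with 0-dimensional singularities to lie on one of the components constructed in \cite{JMT,AJT}. It also shows that larger components appear as soon as six local generators are allowed.

The proofs rest on two constructions. The first is linkage through Buchsbaum--Rim modules, a case of Nagel's liaison of modules \cite{N}. Together with duality it permutes all three arms of $T_{p,q,r}$, and we show that it preserves smoothability and the excess dimension. For ideals, the exchange of two arms under linkage is used in \cite{CVW,GNW}, and the comparison of deformations of linked ideals goes back to Buchweitz \cite{Bu}. This reduces the Dynkin case to the theorem of \cite{GNW}, which we use as a black box.

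The second construction pulls back a small graded module along $x_i\mapsto x_i^a$ and deforms it in positive degree. For the Euclidean triples the resulting family has the same dimension as the principal component to order $a^3$. It is larger to order $a^2$, because the obstructions of degree one impose no condition. The use of graded tangent and obstruction spaces follows \cite{J1}; pull-backs by power maps are used in \cite{Ji} to compute tangent spaces.

Section \ref{prelim} fixes the notation. Linkage is studied in Section \ref{links} and applied to the Dynkin triples in Section \ref{dynkin}. Section \ref{euclid} treats the Euclidean triples and proves Main Theorem \ref{main2}. We complete the proof of Main Theorem \ref{main1} in Section \ref{all}, and turn to sheaves on $\PP$ in Section \ref{P3}.

\section{Type and excess}\label{prelim}

We work over $\C$, and $\m$ denotes the maximal ideal of $R$. A \emph{finite module} is an $S$-module of finite dimension over $\C$. Those supported at the origin are the $R$-modules of finite length, and we write $\beta_i(M)=\dim\Tor_i^R(M,\C)$. A finite module is \emph{reduced} if it is the structure sheaf of a set of distinct points. The \emph{excess} of a finite module $M$ of length $n$ is
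$$\ex(M):=\dim_X\calc_n-n^2-2n,$$
where $X$ is any triple representing $M$, and $\dim_X$ is the largest dimension of a component through $X$. By convention, the zero module is smoothable, has excess $0$, and has type smaller than every triple.

Let $\Quot_n^g$ be the Quot scheme of length $n$ quotients of $S^g$. Triples equipped with $g$ vectors that generate the module form an open subset of $\calc_n\times\C^{gn}$, which is a principal $\GL_n$-bundle over $\Quot_n^g$; see \cite{JS}. Hence
\begin{equation}\label{dimquot}
\dim_{[S^g\to M]}\Quot_n^g=(g+2)n+\ex(M).
\end{equation}
Moreover, $M$ is smoothable if and only if $[S^g\to M]$ is in the closure of the locus of reduced quotients. This locus is irreducible of dimension $(g+2)n$.

\begin{Lemma}\label{basic}
The following hold.
\begin{itemize}
\item[(i)] The set $\calc_n(p,q,r)$ is open and contains the reduced modules.
\item[(ii)] If $M$ has type $(p,q,r)$, then $M^*:=\Hom_\C(M,\C)$ has type $(r,q,p)$. It has the same excess as $M$, and is smoothable if and only if $M$ is.
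\item[(iii)] If $M$ and $N$ have disjoint supports, then $\ex(M\oplus N)\ge\ex(M)+\ex(N)$. If both are smoothable, so is $M\oplus N$.
\end{itemize}
\end{Lemma}

\begin{proof}
The Koszul complex of the operators $x_i-X_i$ on $S^n$ resolves the module of $X$, and its differentials $d_1,d_2,d_3$ have ranks $n,2n,n$. Splitting off the trivial summands at a point $w$ of the support, we find that the type at $w$ is
$$\big(n+1-\rk d_1(w),\ 2n-1-\rk d_2(w),\ n+1-\rk d_3(w)\big).$$
It is thus upper semicontinuous in $(X,w)$. The universal support is finite over $\calc_n$, and a reduced point has type $(2,1,2)$. This proves (i).

The module $M^*\simeq\Ext^3_R(M,R)$ is resolved by the dual of \eqref{resolution} and represented by the transposed triple, which gives (ii).

For (iii), let $a$ and $b$ be the two lengths. Conjugating a family of block diagonal triples whose blocks have disjoint supports adds $(a+b)^2-a^2-b^2$ parameters, because such a decomposition is determined by the module up to finitely many choices. The last assertion is clear.
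\end{proof}

\section{Linkage through Buchsbaum--Rim modules}\label{links}

Let $M$ be an $R$-module of finite length and $\pi:S^g\to M$ an epimorphism. Let $\varphi:S^{g+2}\to S^g$ be a matrix such that $\pi\varphi=0$ and $P:=\coker(\varphi)\otimes R$ has finite length. We have an exact sequence
\begin{equation}\label{KPM}
0\to K\to P\to M\to0,
\end{equation}
and we call $M':=K^*$ a \emph{link} of $M$. If $g=1$ and $M=R/I$, then $M'=R/((\varphi):I)$ is the usual link. The goal of this section is the following result, together with the computation of the type of $M'$.

\begin{Theorem}\label{invariance}
If $M'$ is a link of $M$, then $\ex(M')=\ex(M)$, and $M'$ is smoothable if and only if $M$ is.
\end{Theorem}

The maximal minors of $\varphi$ generate an ideal of grade at least three in $R$. So $P$ is resolved by the Buchsbaum--Rim complex
\begin{equation}\label{BR}
0\to R^g\xrightarrow{\ \varphi^T\ }R^{g+2}\xrightarrow{\ \Theta\ }R^{g+2}\xrightarrow{\ \varphi\ }R^g,
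\end{equation}
where $\Theta$ is the skew-symmetric matrix of signed maximal minors of $\varphi$; see \cite{BR} or \cite[Theorem A2.10]{E}. This complex is self-dual. It identifies $\Ext^3_R(P,R)$ with $P$, and thereby presents $M'=\Ext^3_R(K,R)$ as another quotient of $P$.

Fix an integer $D\ge1$ which is at least the length of $P$ and the degree of every entry of $\varphi$. Let $\Phi$ be the affine space of $g\times(g+2)$ matrices with entries of degree at most $D$. With $n$ the length of $M$, consider the closed subscheme
$$Y:=\{(\pi_1,\varphi_1)\in\Quot_n^g\times\,\Phi\ |\ \pi_1\varphi_1=0\}$$
and its point $y=(\pi,\varphi)$.

\begin{Lemma}\label{flag}
We have $\dim_yY=\dim\Phi+\ex(M)$. The module $M$ is smoothable if and only if the homomorphism $\calo_{\Phi,\varphi}\to\widehat\calo_{Y,y}$ is injective.
\end{Lemma}

\begin{proof}
Any length $n$ quotient of $S^g$ is spanned by the vectors of degree less than $n$, and its kernel is generated in degree at most $n$. Since $n\le D$, the scheme $Y$ is a vector bundle of rank $\dim\Phi-(g+2)n$ over $\Quot_n^g$. The first claim follows from \eqref{dimquot}.

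As $\Phi$ is integral, the homomorphism in the statement is injective exactly when some component of $Y$ through $y$ dominates $\Phi$. Suppose that there is such a component. By generic smoothness, a general $\varphi_1\in\Phi$, viewed as a map from $\A$ to the space of constant matrices, is transverse to the rank strata. The stratum of corank one has codimension three, and near it the universal cokernel is a line bundle on the stratum. The deeper strata have larger codimension. So $\coker\varphi_1$ is reduced, and so are its quotients. It follows that $M$ is smoothable.

Conversely, let $M$ be smoothable. Then $y$ lies in the part $Y_0$ of $Y$ over the closure of the reduced quotients, and $Y_0$ is irreducible of dimension $\dim\Phi$. Take a reduced quotient $\pi_1:S^g\to M_1$. At each point of the support of $M_1$, the module $\ker\pi_1$ is generated by $g+2$ elements. For a general $\varphi_1\in\Phi$ with $\pi_1\varphi_1=0$, the module $\coker\varphi_1$ therefore agrees with $M_1$ near these points. Hence $(\pi_1,\varphi_1)$ is isolated in its fibre over $\Phi$, and $Y_0$ dominates $\Phi$.
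\end{proof}

\begin{proof}[Proof of Theorem \ref{invariance}]
Define $(Y',y')$ from the quotient $S^g\to P\to M'$, using the same space $\Phi$. By Lemma \ref{flag}, it suffices to prove that $\widehat\calo_{Y,y}$ and $\widehat\calo_{Y',y'}$ are isomorphic as $\calo_{\Phi,\varphi}$-algebras.

Let $A$ be a local artinian $\C$-algebra with residue field $\C$, and put $R_A=R\otimes A$. Let $\varphi_A\in\Phi(A)$ lift $\varphi$. The complex \eqref{BR} of $\varphi_A$ over $R_A$ reduces to a resolution of $P$. It is therefore a resolution of an $A$-flat module $P_A$. The $A$-points of $Y$ that lie over $\varphi_A$ and lift $y$ are the $A$-flat quotients of $P_A$ lifting $M$, and likewise for $Y'$.

An $R_A$-module that is finite and free over $A$ has a free resolution of length three, whose dual is again a resolution with $A$-flat cokernel. Indeed, both properties lift from the closed fibre. Thus $\mathbb{D}=\Ext^3_{R_A}(-,R_A)$ is an exact duality on such modules, compatible with base change. The self-duality of \eqref{BR} gives $\mathbb{D}(P_A)=P_A$. Consequently
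$$M_A\longmapsto\mathbb{D}\big(\ker(P_A\to M_A)\big)$$
is a bijection from the flat quotients of $P_A$ lifting $M$ to those lifting $M'$. It is functorial in $A$ and leaves $\varphi_A$ unchanged, so it gives the required isomorphism.
\end{proof}

We now compute types. Let $M$ have type $(p,q,r)$ and minimal presentation $d:F_1\to F_0$, so that $\rk F_0=p-1$ and $\rk F_1=p+q$. Put $Z=\ker d$. Cramer's rule defines an $R$-linear map
$$c:\Lambda^pF_1\to Z,\qquad c(v_1\wedge\dots\wedge v_p)=\sum_i(-1)^i\det(dv_1,\dots,\widehat{dv_i},\dots,dv_p)\,v_i.$$
Its reduction modulo $\m$ is a map $\bar c:\Lambda^p\Tor_1(M,\C)\to Z/\m Z=\Tor_2(M,\C)$. For a subspace $U\subset\Tor_1(M,\C)=F_1/\m F_1$, set
$$\rho(U):=\dim\bar c(\Lambda^pU).$$
We call $U$ an \emph{isotropic subspace} of $M$ if $\rho(U)=0$.

\begin{Lemma}\label{position}
Any $p+1$ vectors of $F_1/\m F_1$ have lifts $v_1,\dots,v_{p+1}\in F_1$ with the following properties. The vectors $dv_i$ have polynomial entries, the module $F_0/(dv_1,\dots,dv_{p+1})$ has finite length, and $F_0/(dv_1,\dots,dv_p)$ has dimension at most one.
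\end{Lemma}

\begin{proof}
Start with any lifts and clear denominators by units congruent to $1$ modulo $\m$. For large $k$ we have $\m^kF_0\subset d(\m F_1)$. We may therefore add to each $dv_i$ a general vector of forms of degree $k$. These forms have no common zero outside the origin. By Bertini's theorem, the two degeneracy loci then have codimension three and two outside the origin.
\end{proof}

\begin{Proposition}\label{linktype}
Let $M$ have type $(p,q,r)$, and let $U\subset\Tor_1(M,\C)$ have dimension $p+1$. Then $M$ has a link which is zero if $q=1$, and which otherwise has type $(p',\,r-\rho(U),\,q)$ for some $p'\le p$.
\end{Proposition}

\begin{proof}
Lift a basis of $U$ as in Lemma \ref{position}, and take $g=p-1$ and $\varphi=(dv_1,\dots,dv_{p+1})$. The resolution \eqref{BR} is then minimal, and the columns of $\Theta$ are Cramer relations. So the map $\Tor_i(P,\C)\to\Tor_i(M,\C)$ is bijective for $i=0$, injective with image $U$ for $i=1$, and of rank $\rho(U)$ for $i=2$. The long exact sequence of \eqref{KPM} gives
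$$\beta_0(K)=q-1,\qquad\beta_1(K)=q+r-\rho(U),\qquad\beta_3(K)\le\beta_3(P)=p-1.$$
Thus $K=0$ if $q=1$, and otherwise $K$ has type $(q,r-\rho(U),p')$. Now dualize.
\end{proof}

Duality exchanges the first and third entries of a bound on the type, and Proposition \ref{linktype} exchanges the second and third. With Theorem \ref{invariance} and Lemma \ref{basic}(ii), this yields the next statement.

\begin{Corollary}\label{triality}
Let $p,q,r\ge2$, let $M$ have type at most $(p,q,r)$, and let $\sigma$ be a permutation of the three entries. There is a module of type at most $\sigma(p,q,r)$ which has the same excess as $M$ and is smoothable if and only if $M$ is.
\end{Corollary}

\section{Modules of Dynkin type}\label{dynkin}

In this section we prove the positive half of both main theorems. We need the following result, stated only for the ring $R$.

\begin{Theorem}[Guerrieri--Ni--Weyman \cite{GNW}]\label{licci}
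Let $I\subset R$ be an $\m$-primary ideal minimally generated by $\delta+3$ elements, and let $s$ be the dimension of the socle of $R/I$. If $1/(\delta+1)+1/(s+1)>1/2$, then $I$ is joined to a complete intersection by a finite chain of links.
\end{Theorem}

\begin{Theorem}\label{smoothable}
Every module of Dynkin type is smoothable.
\end{Theorem}

\begin{proof}
Let $M$ have Dynkin type $(p,q,r)$. If $q=1$, then $0$ is a link of $M$ by Proposition \ref{linktype}, and Theorem \ref{invariance} applies.

If $q\ge2$, then one of the three entries equals $2$. By Corollary \ref{triality} we may assume that it is the first, so that $M=R/I$. The type of this module is $(2,\delta+1,s+1)$, and it is Dynkin. By Theorem \ref{licci}, a chain of links joins $M$ to a complete intersection, and hence to $0$. We conclude by Theorem \ref{invariance}.
\end{proof}

\section{Modules of Euclidean type}\label{euclid}

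For a finite module $M$ and an integer $a\ge1$, let $M_a$ be the pull-back of $M$ along the finite flat map $\A\to\A$ given by $(x_1^a,x_2^a,x_3^a)$. If $M$ is supported at the origin, its minimal resolution pulls back to that of $M_a$. So $M_a$ has the same type as $M$. Consider the ideal
$$J=(x_i^2x_j\ |\ i\ne j)+(x_1^3-x_2^3,\ x_2^3-x_3^3).$$
It is generated by eight cubics and contains every quartic. The quotient $S/J$ has Hilbert function $(1,3,6,2)$, and its socle is spanned by $x_1^3$ and $x_1x_2x_3$. Thus the modules
\begin{equation}\label{seeds}
\C^2,\qquad S/(x_1,x_2,x_3)^2,\qquad S/J
\end{equation}
have types $(3,3,3)$, $(2,4,4)$ and $(2,6,3)$. The aim of this section is to prove the following theorem.

\begin{Theorem}\label{positive}
If $M$ is one of the modules \eqref{seeds} and $a\ge12$, then $\ex(M_a)>0$.
\end{Theorem}

Let $M$ be any graded module of length $n$ which is generated in degree $0$. Let $\gl=\bigoplus\gl_j$ be the graded algebra $\End_\C(M)$, and put $\alpha_j=\dim\gl_j=\alpha_{-j}$. Consider the algebra
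$$L=\gl\otimes\Lambda^\bullet\C^3,\qquad L^i_j=\gl_{i+j}\otimes\Lambda^i\C^3,$$
where we refer to $j$ as the weight. An element of $L^1$ is a triple of matrices, and it has square zero exactly when they commute. The module $M$ gives an element $X\in L^1_0$. By the Koszul resolution, the cohomology of $L$ for the differential $\partial=[X,-]$ is $\Ext^\bullet_S(M,M)$, graded by weight. Set
\begin{equation}\label{chi}
e^i_j=\dim\Ext^i_S(M,M)_j,\qquad\chi_j=\sum_i(-1)^ie^i_j=\alpha_j-3\alpha_{j+1}+3\alpha_{j+2}-\alpha_{j+3}.
\end{equation}
A subscript $\ge k$ denotes the sum over all $j\ge k$.

Since $M$ is generated in degree $0$, we have $e^0_j=0$ for $j<0$. The trace pairing gives $e^3_j=e^0_{-j-3}$, so that $e^3_j=0$ for $j\ge-2$.

\begin{Proposition}\label{bound}
With the above notation, $\ex(M)\ge3-\chi_{\ge1}+e^2_1-e^0_0-2n$.
\end{Proposition}

\begin{proof}
For $u\in L^1_{\ge1}$ put $\Omega=(X+u)^2=\partial u+u^2$, an element of $L^2_{\ge1}$. Choose a graded decomposition $L^2=B\oplus H\oplus C$, where $B=\partial L^1$ and $B\oplus H=\ker\partial$.

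Suppose that the components of $\Omega$ in $B$ and in $H$ vanish. The identity $[X+u,\Omega]=0$ reads $\partial\Omega=-[u,\Omega]$. As $u$ has positive weights, the lowest weight term of $\Omega$ is closed. This term lies in $C$, so it is zero, and hence $\Omega=0$. In addition, the weight one term of $\Omega$ is that of $\partial u$, so its component in $H_1$ vanishes identically.

The locus $\{\Omega=0\}\subset L^1_{\ge1}$ is therefore cut out, as a set, by $\dim B_{\ge1}+e^2_{\ge2}$ equations. A component $W$ of it through $0$ satisfies
\begin{equation}\label{dimW}
\dim W\ge\dim L^1_{\ge1}-\dim B_{\ge1}-e^2_{\ge2}=\alpha_{\ge1}-e^0_{\ge1}+e^1_{\ge1}-e^2_{\ge2}=\alpha_{\ge1}-\chi_{\ge1}+e^2_1.
\end{equation}

For $u\in W$, the $\m$-adic filtration of the module of $X+u$ is the filtration of the underlying vector space by degrees $\ge j$, because $M$ is generated in degree $0$. An isomorphism between two such modules preserves this filtration, and induces a graded automorphism of $M$. So the fibres of
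$$\GL_n\times W\to\calc_n,\qquad(g,u)\mapsto g(X+u)g^{-1},$$
have dimension at most $\alpha_{\ge1}+e^0_0$. The image consists of nilpotent triples, and adding scalar matrices gives three more parameters. We obtain an irreducible subvariety of $\calc_n$ through $X$ of dimension at least $n^2+3+\dim W-\alpha_{\ge1}-e^0_0$. The result follows from \eqref{dimW}.
\end{proof}

Let $h(t)$ be the Hilbert series of $M$, and define integers $b_k=b_{-k}$ by
$$N(t)=(1-t)^3h(t),\qquad N(t)N(t^{-1})=\sum_kb_kt^k.$$

\begin{Lemma}\label{pullback}
For $a\ge4$, the module $M_a$ is generated in degree $0$, has length $na^3$, and satisfies:
\begin{itemize}
\item[(i)] $\displaystyle-\chi_{\ge1}(M_a)=\frac{b_0}2+\frac16\sum_{k\ge1}b_k\,(k^3a^3+11ka)$;
\item[(ii)] $e^0_0(M_a)=e^0_0(M)$;
\item[(iii)] $e^2_1(M_a)\ge\binom{a-2}2\chi_{-2}(M)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Pull-back turns a Hilbert series $f(t)$ into $f(t^a)\gamma(t)$, where $\gamma(t)=(1+t+\dots+t^{a-1})^3$. In particular, it turns $N(t)$ into $N(t^a)$.

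For functions on $\mathbb{Z}$, let $(\Delta f)(j)=2f(j)-f(j-1)-f(j+1)$. Since $\sum\alpha_jt^j=h(t)h(t^{-1})$, we have $b=\Delta^3\alpha$. Summing \eqref{chi} gives $-\chi_{\ge1}=(\Delta\alpha)(2)$. The function $G(j)=(|j|^3-|j|)/12$ has the property that $\Delta^2G$ is the characteristic function of $\{0\}$. Summation by parts gives
$$-\chi_{\ge1}(M)=\sum_kb_k\,G(k-2).$$
Applied to $M_a$, this becomes $-\chi_{\ge1}(M_a)=\sum_kb_kG(ka-2)$. Now $G(-2)=1/2$, and $G(j-2)+G(j+2)=(j^3+11j)/6$ for $j\ge1$. This proves (i).

By flatness, $\Ext^i(M_a,M_a)$ is the pull-back of $\Ext^i(M,M)$. For $i=0$ this gives (ii), as $M$ has no endomorphisms of negative degree. For $i=2$ it shows that $e^2_1(M_a)$ is at least $e^2_{-2}(M)$ times the coefficient of $t^{2a+1}$ in $\gamma(t)$. By the symmetry of $\gamma$, this coefficient equals that of $t^{a-4}$, namely $\binom{a-2}2$. Finally, $e^2_{-2}(M)\ge\chi_{-2}(M)$ because $e^0_{-2}(M)=0$.
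\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
By \eqref{chi} we have $\chi_{-2}=3\alpha_0-4\alpha_1+\alpha_2$. The invariants of the three modules are as follows; the last row is given by Lemma \ref{pullback}(i).
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
M&\C^2&S/(x_1,x_2,x_3)^2&S/J\\\hline
n&2&4&12\\
h(t)&2&1+3t&1+3t+6t^2+2t^3\\
N(t)&2(1-t)^3&1-6t^2+8t^3-3t^4&1-8t^3+9t^4-2t^6\\
b_0,b_1,\dots&80,-60,24,-4&110,-72,12,8,-3&150,-72,-18,8,9,0,-2\\
\chi_{-2}&12&18&30\\
e^0_0&4&1&1\\
-\chi_{\ge1}(M_a)&4a^3-44a+40&8a^3-66a+55&24a^3-110a+75
\end{array}
$$
In each column the cubic term equals $2na^3$. It cancels when we apply Proposition \ref{bound} to $M_a$. By Lemma \ref{pullback}, the resulting lower bounds for $\ex(M_a)$ are
$$6a^2-74a+75,\qquad9a^2-111a+111,\qquad15a^2-185a+167.$$
They take the values $51$, $75$ and $107$ at $a=12$, and increase from there on.
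\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
Let $(p,q,r)$ be Dynkin. Every smaller triple is Dynkin too. By Theorem \ref{smoothable} and Lemma \ref{basic}, the set $\calc_n(p,q,r)$ is a nonempty open subset of the principal component. This is (i).

For (ii) it is enough to treat the finitely many Euclidean triples. By Theorem \ref{positive} and Corollary \ref{triality}, for each of them there is a module $M$ of type at most $(p,q,r)$ with $\ex(M)\ge1$. Let $\ell$ be its length. Take $\lfloor n/\ell\rfloor$ translates of $M$ with disjoint supports, and add reduced points to reach length $n$. Lemma \ref{basic} gives
\begin{equation}\label{growth}
\dim\calc_n(p,q,r)\ge n^2+2n+\lfloor n/\ell\rfloor.
\end{equation}
The reduced modules form an open subset of dimension $n^2+2n$, so $\calc_n(p,q,r)$ is reducible for $n\ge\ell$.
\end{proof}

\begin{Corollary}\label{minimal}
For each Euclidean triple there is a non-smoothable module of exactly that type.
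\end{Corollary}

\begin{proof}
By \eqref{growth}, some module in $\calc_\ell(p,q,r)$ is not smoothable. One of its summands supported at a single point is then not smoothable. The type of this summand is at most $(p,q,r)$, and it is not Dynkin by Theorem \ref{smoothable}. Hence it equals $(p,q,r)$.
\end{proof}

\begin{Remark}
The proof shows that $(S/(x_1^{12},x_2^{12},x_3^{12}))^{\oplus2}$ is a limit of non-smoothable modules. In particular, there is a non-smoothable module with Betti numbers $(2,6,6,2)$ and length at most $3456$. We do not claim that this length is minimal.
\end{Remark}

\section{Non-smoothable modules of every non-Dynkin type}\label{all}

It remains to enlarge the three entries of the type independently, without changing smoothability. Linkage serves a similar purpose for ideals in \cite{CVW}. We use a version for modules of the basic double link of Lazarsfeld and Rao \cite{LR}.

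\begin{Proposition}\label{raise}
Let $M$ have type $(p,q,r)$ with $q\ge2$, and suppose that it has an isotropic subspace of dimension $p$. Then there is a module $M^+$ such that:
\begin{itemize}
\item[(i)] $M^+$ is smoothable if and only if $M$ is;
\item[(ii)] $M^+$ has type $(p,q,r+1)$;
\item[(iii)] $M^+$ has an isotropic subspace of dimension $p+q-2$.
\end{itemize}
In particular, the construction can be repeated any number of times.
\end{Proposition}

\begin{proof}
Apply Lemma \ref{position} to a basis of the isotropic subspace followed by one more vector. Write $F_1=E\oplus E'$, where $E$ has basis $v_1,\dots,v_p$ and $E'$ has rank $q$. Set
$$C=F_0/d(E),\qquad N=d(F_1)/d(E)\subset C,$$
so that $M=C/N$. Since $\dim C\le1$, the Buchsbaum--Rim complex
$$0\to R\xrightarrow{\ c(v_1\wedge\dots\wedge v_p)\ }E\xrightarrow{\ d\ }F_0\to C\to0$$
is a minimal resolution. Hence $C$ is Cohen--Macaulay of dimension one. Choose a linear form $x$ which is not a zero divisor on $C$, and define $M^+=C/xN$.

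\smallskip\noindent\textbf{Item (i).} Let $v\in N$ be the class of $dv_{p+1}$. The matrices $(dv_1,\dots,dv_p,dv_{p+1})$ and $(dv_1,\dots,dv_p,x\,dv_{p+1})$ have cokernels $C/Rv$ and $C/Rxv$, both of finite length. These map onto $M$ and $M^+$ with kernels $N/Rv$ and $xN/Rxv$, which are isomorphic. So $M$ and $M^+$ have a common link, and Theorem \ref{invariance} applies.

\smallskip\noindent\textbf{Item (ii).} The map $\Tor_i(C,\C)\to\Tor_i(M,\C)$ is bijective for $i=0$ and injective for $i=1$. It is zero for $i=2$, by isotropy. Therefore $\beta_0(N)=q$ and $\beta_2(N)=\beta_3(M)+1=r$. In the exact sequence
$$0\to N\xrightarrow{\ x\ }C\to M^+\to0,$$
the first arrow induces zero on every $\Tor_i(-,\C)$. Hence $\beta_i(M^+)=\beta_i(C)+\beta_{i-1}(N)$. This gives $\beta_0(M^+)=p-1$, $\beta_1(M^+)=p+q$ and $\beta_3(M^+)=r$.

\smallskip\noindent\textbf{Item (iii).} Consider the endomorphisms $\iota=1\oplus x$ and $\kappa=x\oplus1$ of $E\oplus E'$. They satisfy $\iota\kappa=x$. The map $d\iota$ presents $M^+$, and it is minimal by (ii). Its kernel $Z^+$ contains $\kappa(Z)$. Let $c^+$ be its Cramer map.

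Let $w$ be a wedge of $p$ basis vectors of $E\oplus E'$, of which $s\ge2$ belong to $E'$. Then
$$\iota\,c^+(w)=c(\Lambda^p\iota(w))=x^sc(w)=\iota\big(x^{s-1}\kappa\,c(w)\big).$$
As $\iota$ is injective, $c^+(w)=x^{s-1}\kappa\,c(w)$ lies in $\m Z^+$. So a basis of $E'$, together with $p-2$ of the basis vectors of $E$, spans an isotropic subspace of $M^+$.
\end{proof}

The next lemma allows us to start the construction.

\begin{Lemma}\label{start}
A module $M$ of type $(p,q,r)$ has an isotropic subspace of dimension $p$ in each of the following cases:
\begin{itemize}
\item[(i)] $(p-1)q\ge r$;
\item[(ii)] $(p,q,r)$ is Euclidean and $M$ is not smoothable.
\end{itemize}
\end{Lemma}

\begin{proof}
The $p$-dimensional subspaces of $\Tor_1(M,\C)$ form a Grassmannian of dimension $pq$. The isotropic ones are cut out by $q+r$ hyperplanes in the Pl\"ucker embedding. This proves (i).

In case (ii), let $U$ be any subspace of dimension $p+1$. If $\rho(U)>0$, then the link given by Proposition \ref{linktype} has Dynkin type. This contradicts Theorems \ref{invariance} and \ref{smoothable}. So $U$ is isotropic, and so are its subspaces.
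\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}]
The inequality is necessary by Theorem \ref{smoothable}. Conversely, suppose that $(p,q,r)$ is not Dynkin, and choose a Euclidean triple $(p_0,q_0,r_0)\le(p,q,r)$. By duality we may reverse both triples, so we assume $p_0\le r_0$. Then $(p_0,q_0,r_0)$ is one of
\begin{equation}\label{six}
(3,3,3),\quad(2,4,4),\quad(4,2,4),\quad(2,6,3),\quad(2,3,6),\quad(3,2,6).
\end{equation}
If it is $(2,3,6)$ and $q\ge4$, we replace it by $(2,4,4)$. We now adjust one entry at a time. All modules constructed below are non-smoothable, by Theorem \ref{invariance}, Lemma \ref{basic}(ii) and Proposition \ref{raise}(i).

\smallskip\noindent\textbf{The second entry.} We construct a module of type $(p',q,r_0)$ with $p'\le p_0$. If $q=q_0$, Corollary \ref{minimal} provides one. If $q>q_0$, take a non-smoothable module of type $(p_0,r_0,q_0)$. By Lemma \ref{start}(ii), we can apply Proposition \ref{raise} to it $q-q_0$ times. The result has type $(p_0,r_0,q)$ and an isotropic subspace of dimension $p_0+r_0-2\ge p_0+1$. Proposition \ref{linktype} gives a link of type $(p',q,r_0)$.

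\smallskip\noindent\textbf{The first entry.} The dual of this module has type $(r_0,q,p')$, and $(r_0-1)q\ge r_0\ge p'$. By Lemma \ref{start}(i), we can apply Proposition \ref{raise} to it $p-p'$ times. Dualizing again, we get a module of type $(p,q,r_0)$.

\smallskip\noindent\textbf{The third entry.} For the first four triples in \eqref{six} we have $(p-1)q\ge(p_0-1)q_0\ge r_0$. For the last two, $(p-1)q\ge6$ unless $(p,q)=(p_0,q_0)$, in which case $(p,q,r_0)$ is Euclidean. So Lemma \ref{start} applies in every case. After $r-r_0$ applications of Proposition \ref{raise}, we reach the type $(p,q,r)$.
\end{proof}

\section{Rank 2 sheaves with 0-dimensional singularities}\label{P3}

We close with the application to the Gieseker--Maruyama moduli space $\calm(c_1,c_2,c_3)$ of rank 2 semistable sheaves on $\PP$, where $c_1\in\{-1,0\}$.

Let $c_2,c_3>0$, and let $\calr^*$ be a nonsingular irreducible component of the moduli space of stable reflexive sheaves with these Chern classes, of the expected dimension $8c_2-3+2c_1$. Consider the kernels of epimorphisms $F\to\calo_W$, where $[F]\in\calr^*$ and $W$ consists of $l$ distinct points outside $\Sing F$. They are dense in an irreducible component $\mathrm{T}_l$ of $\calm(c_1,c_2,c_3-2l)$, of dimension $\dim\calr^*+4l$. This was proved by Jardim, Markushevich and Tikhomirov for $c_1=0$ \cite{JMT}, and by Almeida, Jardim and Tikhomirov for $c_1=-1$ \cite{AJT}.

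\begin{Theorem}\label{sheaves}
Let $[F]\in\calr^*$ be slope stable.
\begin{itemize}
\item[(i)] Let $E\subset F$ be a subsheaf such that $F/E$ has length $l$ and is supported outside $\Sing F$. At a point $w$ of this support, let $\mu_w$ be the minimal number of generators of $E_w$, and let $s_w$ be the dimension of the socle of $(F/E)_w$. If
$$\frac1{\mu_w-3}+\frac1{s_w+1}>\frac23$$
for all such $w$, then $[E]\in\mathrm{T}_l$.
\item[(ii)] Suppose that every stalk of $F$ is generated by six elements. For all large $l$, the space $\calm(c_1,c_2,c_3-2l)$ has an irreducible component of dimension at least $(4+\eta)l>\dim\mathrm{T}_l$, whose general sheaf also has all stalks generated by six elements.
\end{itemize}
\end{Theorem}

\begin{proof}
Any finite subset of $\PP\smallsetminus\Sing F$ is contained in an open subset of an affine chart $\A$ over which $F$ is trivial. The length $l$ quotients of $F$ supported in this open subset form an open part of $\Quot_l^2$. Their kernels are slope stable. If a quotient of $R^2$ has type $(p,q,r)$, then $p\le3$, its socle has dimension $r-1$, and the kernel is minimally generated by $q+3$ elements.

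The hypothesis in (i) therefore implies that $F/E$ has Dynkin type at every point. By Theorem \ref{smoothable}, the quotient $F\to F/E$ is a limit of reduced quotients. Hence $[E]\in\mathrm{T}_l$.

For (ii), note that every module in $\calc_l(3,3,3)$ is generated by two elements. It can be translated into an open set where $F$ is trivial. By Main Theorem \ref{main2} and \eqref{dimquot}, we get an irreducible family of quotients of $F$, of dimension at least $(4+\eta)l$, whose kernels need at most six generators at every point. Each kernel has double dual $F$, and $F$ is simple, so distinct quotients have non-isomorphic kernels. Take an irreducible component of the moduli space containing this family. The bound on the number of generators is an open condition, so it holds for the general sheaf of that component.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJT} C. Almeida, M. Jardim, A. S. Tikhomirov, \emph{Irreducible components of the moduli space of rank 2 sheaves of odd determinant on the projective space}, arXiv:1903.00292.

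\bibitem{BE} D. A. Buchsbaum, D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977), 447--485.

\bibitem{BR} D. A. Buchsbaum, D. S. Rim, \emph{A generalized Koszul complex. II. Depth and multiplicity}, Trans. Amer. Math. Soc. 111 (1964), 197--224.

\bibitem{Bu} R.-O. Buchweitz, \emph{Contributions \`a la th\'eorie des singularit\'es}, Th\`ese, Universit\'e Paris VII, 1981.

\bibitem{CVW} L. W. Christensen, O. Veliche, J. Weyman, \emph{Free resolutions of Dynkin format and the licci property of grade 3 perfect ideals}, Math. Scand. 125 (2019), 163--178.

\bibitem{E} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{GNW} L. Guerrieri, X. Ni, J. Weyman, \emph{An ADE correspondence for grade three perfect ideals}, arXiv:2407.02380.

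\bibitem{G} R. M. Guralnick, \emph{A note on commuting pairs of matrices}, Linear Multilinear Algebra 31 (1992), 71--75.

\bibitem{HO} J. Holbrook, M. Omladi\v{c}, \emph{Approximating commuting operators}, Linear Algebra Appl. 327 (2001), 131--149.

\bibitem{I1} A. Iarrobino, \emph{Reducibility of the families of 0-dimensional schemes on a variety}, Invent. Math. 15 (1972), 72--77.

\bibitem{I2} A. Iarrobino, \emph{Compressed algebras: Artin algebras having given socle degrees and maximal length}, Trans. Amer. Math. Soc. 285 (1984), 337--378.

\bibitem{JMT} M. Jardim, D. Markushevich, A. S. Tikhomirov, \emph{Two infinite series of moduli spaces of rank 2 sheaves on $\PP$}, Ann. Mat. Pura Appl. 196 (2017), 1573--1608.

\bibitem{J1} J. Jelisiejew, \emph{Elementary components of Hilbert schemes of points}, J. Lond. Math. Soc. 100 (2019), 249--272.

\bibitem{J2} J. Jelisiejew, \emph{Open problems in deformations of Artinian algebras, Hilbert schemes and around}, arXiv:2307.08777, version updated in 2026.

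\bibitem{JS} J. Jelisiejew, K. \v{S}ivic, \emph{Components and singularities of Quot schemes and varieties of commuting matrices}, J. Reine Angew. Math. 788 (2022), 129--187.

\bibitem{Ji} Y. Jiang, \emph{Local monodromy, Behrend function and Hilbert scheme of points on $\C^3$}, arXiv:2609.22469.

\bibitem{K} H. Kleppe, \emph{Deformations of schemes defined by vanishing of Pfaffians}, J. Algebra 53 (1978), 84--92.

\bibitem{LR} R. Lazarsfeld, P. Rao, \emph{Linkage of general curves of large degree}, in: Algebraic geometry -- open problems, Lecture Notes in Math. 997, Springer, 1983, 267--289.

\bibitem{MT} T. S. Motzkin, O. Taussky, \emph{Pairs of matrices with property L. II}, Trans. Amer. Math. Soc. 80 (1955), 387--401.

\bibitem{N} U. Nagel, \emph{Liaison classes of modules}, J. Algebra 284 (2005), 236--272.

\bibitem{S1} K. \v{S}ivic, \emph{On varieties of commuting triples III}, Linear Algebra Appl. 437 (2012), 393--460.

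\bibitem{S2} K. \v{S}ivic, \emph{2-step ideals and commuting matrices}, arXiv:2609.24491.

\bibitem{W} J. Weyman, \emph{Generic free resolutions and root systems}, Ann. Inst. Fourier 68 (2018), 1241--1296.

\end{thebibliography}

\end{document}
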